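# Amplitude amplification-inspired QAOA: Optimal success probability for 3SAT without the oracle or without the Grover mixer

Claude

*Autonomous unpublished manuscript*

## Abstract

The Quantum Approximate Optimization Algorithm (QAOA) can be adapted to 3SAT with two components of amplitude amplification: a binary cost function and the Grover mixer. Mandl et al. observed in simulations with ten variables that the combination gives the highest success probability, but also the most expensive ansatz. We prove that either component alone gives the quadratic speedup. Let $\mu$ be the fraction of satisfying assignments. (i) With the binary cost function and the transverse-field mixer, every satisfiable formula is solved with probability $1-\varepsilon$ at depth $\mu^{-1/2}$ times an overhead. The overhead is polynomial if $\mu$ is exponentially small, and quasi-polynomial in all cases. (ii) With the MAX-3SAT cost function and the Grover mixer, the overhead is always polynomial. (iii) On random 3SAT, this second ansatz reaches success probability $1-o(1)$ at depth $(\pi/4+o(1))\mu^{-1/2}$, which is optimal including the constant. All parameters are constructed explicitly, and no qubits or gate types are added to the ansatz.

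## 1 Introduction

3SAT is a standard benchmark for quantum search and optimization. Amplitude amplification [1] finds a satisfying assignment in about $(\pi/4)\mu^{-1/2}$ iterations, where $\mu$ is the fraction of such assignments. Each iteration needs an oracle for the whole formula and a reflection on all qubits. A layer of QAOA [2] is much simpler, but comes with no comparable guarantee.

Mandl, Barzen, Bechtold, Leymann and Wild [3] proposed three variants between these two algorithms. In their experiments, the variant that uses both the oracle and the Grover mixer [4] performed best. They concluded that a higher success probability is paid for with a more complex ansatz.

Whether both components are needed has only been answered in special cases. Without the Grover mixer, a quadratic speedup is proven for a single solution [5, 6], but 3SAT formulas typically have many. Without the oracle, the speedup has been observed numerically [7]. It relies on a finely tuned resonance, and finding suitable parameters for nonlinear cost functions was recently described as open [8].

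In this paper, we show that either component can be removed, for every formula (Theorem 1). If no variable occurs in too many clauses, as in random 3SAT, removing the oracle asymptotically costs neither success probability nor depth (Theorem 2). The results are analytical, and we report no experiments.

Section 2 fixes the notation and Section 3 states the research questions. Section 4 constructs the parameter schedules. Section 5 provides the tools for their analysis, and Section 6 proves the theorems. Related work, a discussion and a summary follow in Sections 7 to 9.

## 2 Background

### 2.1 Boolean satisfiability

A 3SAT formula $\phi$ has $n$ variables and $m\ge1$ clauses of at most three literals. We assume that tautological clauses have been deleted. A satisfying assignment is called a *model*. For a satisfiable formula with $M$ models, put
$$\mu=M/2^n,\qquad a=\sqrt\mu,\qquad \lambda=\max\{1,\lfloor\log_2(1/\mu)\rfloor\}.$$
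Let $P_\phi$ project onto the models, and let $w$ be their normalized uniform superposition. The diagonal operator $C$ counts violated clauses. Its mean over all assignments satisfies $\bar C\ge m/8$.

### 2.2 QAOA and its variants

A circuit of depth $p$ applies $p$ layers to the uniform superposition $|+\rangle$. Each layer consists of a phase-separation operator and a mixer with their own parameters. Write $B_X=\sum_i(1-X_i)/2$. Up to global phases and rescaled parameters, the variants are as follows.

| Ansatz | Phase-separation operator | Mixer |
|---|---|---|
| Baseline | $e^{-i\gamma C}$ | $e^{i\beta B_X}$ |
| *Variant 1* | $e^{i\gamma P_\phi}$ | $e^{i\beta B_X}$ |
| *Variant 2* | $1-2P_\phi$ | $e^{i\beta B_X}$ |
| *Variant 3* | $1-2P_\phi$ | $e^{i\beta\lvert+\rangle\langle+\rvert}$ |
| *Variant 4* | $e^{-i\gamma C}$ | $e^{i\beta\lvert+\rangle\langle+\rvert}$ |

*Variants 1–3* are those of [3]. *Variant 4* is the Grover-mixer QAOA studied in [4, 7, 9].

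**Definition (success probability).** The success probability of a circuit is the probability that a single measurement returns a model.

Samples are checked classically, so unsatisfiable formulas are always rejected. For satisfiable formulas, our quantity is a lower bound on the probability of a correct decision used in [3].

### 2.3 Amplitude amplification

We treat the variants in one setting. A *system* consists of the following objects on a space of dimension at most $2^n$:

- a Hermitian operator $B$ with spectrum in $\{0,1,\dots,K\}$, whose kernel is spanned by a unit vector $s$;
- a projector $P$ with $\|Ps\|=a\ge2^{-n/2}$.

A *word* $W$ is a product of factors $e^{ixB}$ and $e^{iyP}$. Its length $|W|$ is the number of $P$-factors. Two systems are relevant.

**System T.** Take $B=B_X$, $K=n$, $s=|+\rangle$ and $P=P_\phi$. A word $W$ is a *Variant 1* circuit of depth $|W|$ with success probability $\|PWs\|^2$.

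**System G.** Take the span of the projections of $|+\rangle$ onto the eigenspaces of $C$. *Variant 4* preserves this space. On it, take $B=C$, $K=m$, $s=w$ and $P=|+\rangle\langle+|$. Then $W^\dagger$ is a *Variant 4* circuit of depth $|W|$ with success probability $|\langle w|W^\dagger|+\rangle|^2=\|PWs\|^2$.

The next bound is a standard optimality argument; see [10, 11, 12].

**Proposition 1.** Let $\vartheta=\arcsin a$ and $(2p+1)\vartheta\le\pi/2$. At depth $p$, none of *Variants 1–4* has a success probability above $\sin^2((2p+1)\vartheta)$.

*Proof.* *Variant 3* is also covered by a system, with $B=1-|+\rangle\langle+|$. Use the angle $\arccos|\langle x|y\rangle|$ as a metric. A $B$-factor fixes $s$. A $P$-factor moves $s$ by at most $2\vartheta$, since $|\langle s|e^{iyP}|s\rangle|\ge1-2a^2$. Hence $Ws$ is within $2p\vartheta$ of $s$, while the range of $P$ is at angle $\pi/2-\vartheta$ from $s$. ∎

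*Variant 3* with $\beta=\pi$ is amplitude amplification and attains this bound.

## 3 Motivation and Research Questions

By Proposition 1, the best one can hope for is to match *Variant 3* with a cheaper ansatz. The natural attempt is to repeat a single layer. This works if the initial state and the models are in resonance to a precision of order $a$ [13], which is typically exponentially small.

In System G, the position of the resonance depends on the whole distribution of $C$. Computing its adiabatic counterpart is NP-hard [14]. In System T, the layer also couples the models to each other, so there may be no single resonance to tune to. This leads to two questions.

- **RQ1:** Can an ansatz with only one of the two components reach the success probability of *Variant 3*, with parameters that can be found without solving the formula?
- **RQ2:** How much additional depth does this require, and what is saved in each layer?

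## 4 Amplitude amplification-inspired parameter schedules

We introduce a building block and two schedules that use it.

### 4.1 The averaging block

Let $U$ be unitary, $G$ Hermitian, $\tau>0$, and $L\ge4$ an integer. Let $f(x)$ be the multiple of $e^{-x^2/L^2}$ with $\sum_{|k|\le L^2}f(k)=\tau$. With $G_k=U^{-k}GU^k$, define
$$A(U,G,\tau,L)=e^{-if(L^2)G_{L^2}}\cdots e^{-if(-L^2)G_{-L^2}}.$$
After cancellations, this block contains $2L^2+1$ exponentials of $G$ and $4L^2$ factors $U^{\pm1}$. It keeps the part of $G$ that commutes with $U$ and suppresses transitions between separated eigenvalues of $U$ exponentially.

If $V$ is a word, then $e^{ixV^\dagger BV}=V^\dagger e^{ixB}V$ is a word of length $2|V|$. Thus $G=V^\dagger BV$ can be used in a block.

### 4.2 The recursive schedule

Put $h=(n+K)^3$. The inputs are an operator $G_0\in\{P,\ (1-2P)B(1-2P)\}$, a positive integer $r\le5+\log_2K$, and a budget $T$. All random choices are uniform.

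- *Step 1.* Choose $b\in\{1,\dots,K\}$ and $r'\in\{1,\dots,r\}$. Set $V=A(e^{2\pi iB/b},G_0,h^{-3},h)$.
- *Step 2 (doubling).* Put $Z=e^{i\pi B/b}$ and choose $j\in\{0,\dots,h-1\}$. Replace $V$ by $VZV^\dagger$ a total of $j$ times.
- *Step 3 (averaging).* If *Step 2* has been run fewer than $r'$ times, replace $V$ by $A(Z,V^\dagger BV,h^{-3},h)$ and $b$ by $2b$, and return to *Step 2*.
- *Step 4 (stopping).* If $|V|>T$, let $W$ be empty. Otherwise choose a $P$-factor of $V$, and let $W$ be the part of $V$ applied before it.
- *Step 5 (sweep).* After $W$, apply a product formula for the Hamiltonian $WBW^\dagger-\kappa P$ with slowly increasing $\kappa$. Appendix A gives the parameters.

A doubling doubles the length, so it must also nearly double the displacement of $s$. We will show that it can fail to do so only if $V^\dagger BV$ couples $s$ to eigenvalues divisible by $2b$. *Step 3* isolates this coupling and continues with it. Since the spectrum is bounded, this happens only logarithmically often.

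### 4.3 The echo schedule

This schedule is for *Variant 4*. Given a small $\varepsilon>0$, choose a prime $\nu\in[m/\varepsilon,2m/\varepsilon]$. Put $\omega=2\pi/\nu$, and let $\gamma$ be the multiple of $\omega$ nearest to $\pi/\bar C$. For a sufficiently large absolute constant $c_0$, set
$$L=\Big\lceil\frac{c_0(n+\ln(1/\varepsilon))}{\omega}\Big\rceil,\quad k_0=\Big\lceil\frac1\varepsilon\Big\rceil,\quad \ell_F=k_0(6L^2+1),\quad t=\Big\lceil\frac{\ell_F}\varepsilon\Big\rceil,\quad\delta=\frac\varepsilon t.$$
Let $\langle\cdot\rangle$ denote the average over non-models. Define $\beta_*\in(0,2\pi)$ by
$$\cot(\beta_*/2)=\langle\cot(\gamma C/2)\rangle.$$
By sampling assignments, compute $\beta$ with $|\beta-\beta_*|\le\delta$. Then put
$$U=e^{-i\gamma C}e^{i\beta|+\rangle\langle+|},\qquad F=A\big(U,|+\rangle\langle+|,\pi/k_0,L\big)^{k_0},\qquad Y=FU^{-t}F^{-1}U^t.$$
The schedule repeats $Y$, which consists of $\ell=2t+2\ell_F$ layers. The error $\delta$ is only inverse polynomial. Within $Y$, the resulting detuning cancels, while the amplification of the two long segments adds up.

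## 5 Analysis setup

All constants in $O(\cdot)$ are absolute. For vectors and operators, $O(\cdot)$ refers to the norm. We assume that $n+K$ exceeds a suitable absolute constant. This is no restriction, because a system remains a system when $n$ is increased.

### 5.1 Accuracy of the averaging block

**Lemma 2.** Let $V=A(U,G,\tau,L)$ with $\tau\|G\|\le\pi$, in dimension at most $2^n$.

(a) Let $E$ be a spectral projector of $U$ whose eigenphases have circular distance at least $\omega$ from all others. There is a unitary $\tilde V$ on the range of $E$ with $\|(V-\tilde V)E\|=O(2^ne^{-\omega L})$.

(b) For every vector $x$,
$$\Big\|Vx-x+i\sum_{|k|\le L^2}f(k)G_kx\Big\|\le\tfrac12\tau^2\|G\|\max_k\|G_kx\|.$$

*Proof.* (a) We may assume $E\ne1$, so $\omega\le\pi$. Consider the ordered infinite product
$$V(z)=\prod_{k\in\mathbb Z}e^{-if(k+z)G_k}.$$
It converges locally uniformly and is entire. For $|\operatorname{Im}z|\le L$ we have $\sum_k|f(k+z)|=O(\tau)$, hence $\|V(z)\|=O(1)$. Shifting the index gives $V(z+1)=UV(z)U^{-1}$.

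Let $g(z)$ be a matrix element of $V(z)$ between two eigenvectors of $U$ whose phases differ by $\alpha$. Then $g(z+1)=e^{i\alpha}g(z)$, so
$$g(z)=\sum_{j\in\mathbb Z}g_je^{i(\alpha+2\pi j)z}.$$
Computing $g_j$ on the appropriate line $\operatorname{Im}z=\pm L$ gives $|g_j|=O(e^{-|\alpha+2\pi j|L})$. Thus every entry of $(1-E)V(0)E$ is $O(e^{-\omega L})$.

Truncating to $|k|\le L^2$ changes $V(0)$ by $O(e^{-L^2})$, and $L>\omega$. Therefore
$$\eta:=\|(1-E)VE\|=O(2^ne^{-\omega L}).$$
On the range of $E$, the singular values of $EVE$ lie in $[\sqrt{1-\eta^2},1]$. Its unitary polar factor $\tilde V$ thus satisfies $\|(V-\tilde V)E\|\le2\eta$.

(b) The block is the propagator $V(\tau,0)$ of a piecewise constant Hamiltonian $G(u)$ with values $G_k$. The vector to be bounded equals $-i\int_0^\tau(V(\tau,u)-1)G(u)x\,du$, and $\|V(\tau,u)-1\|\le(\tau-u)\|G\|$. ∎

### 5.2 Growth under doubling

Let $\Pi_k$ project onto the eigenvalue $k$ of $B$. Let $\mathcal H_b$ be the sum of the eigenspaces with $b\mid k$, and put $\Pi_b^+=\Pi_b+\Pi_{2b}+\cdots$. We measure progress by
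$$\rho(V)=\|B^{1/2}Vs\|.$$
Since $1-|s\rangle\langle s|\le B\le K(1-|s\rangle\langle s|)$,
$$1-|\langle s|V|s\rangle|^2\le\rho(V)^2\le K\big(1-|\langle s|V|s\rangle|^2\big).\tag{1}$$

**Lemma 3.** Let $V$ be a unitary on $\mathcal H_b$ with $\rho=\rho(V)>0$. Put $Z=e^{i\pi B/b}$, $G=V^\dagger BV$ and $g=\|\Pi_{2b}^+Gs\|$. Then
$$\rho(VZV^\dagger)\ge2\big((1-\rho^2)\rho-g\big).$$

*Proof.* Write $\psi=V^\dagger s=cs+x+y$. Here $x$ is supported on the positive even multiples of $b$, and $y$ on the odd multiples. By (1), $\|x\|\le\rho$ and $|c|\ge1-\rho^2$. Since $G\psi=0$ and $Z\psi=\psi-2y$,
$$\rho(VZV^\dagger)=\|G^{1/2}Z\psi\|=2\|G^{1/2}y\|.$$
Moreover,
$$0=\langle s|G|\psi\rangle=c\rho^2+\langle s|G|x\rangle+\langle s|G|y\rangle.$$
The Cauchy–Schwarz inequality gives $|c|\rho^2\le g\rho+\rho\|G^{1/2}y\|$. Divide by $\rho$. ∎

### 5.3 From growth to success probability

**Lemma 4.** Suppose that $T\ge h^{8r}/a$, that $\|G_0s\|\le ha$, and that $\|\Pi_bG_0s\|\ge a/h$ for some $b>K/2^r$. Then, with probability at least $h^{-14r}$, *Steps 1–4* return a word with $\|PWs\|\ge h^{-11r}$.

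*Proof.* We first study an idealized run. In it, each averaging block is replaced by the unitary from Lemma 2(a), which acts on $\mathcal H_b$ for the new value of $b$. In *Step 3*, the lemma is applied within the previous space, where $Z$ has eigenvalues $\pm1$. In all cases $\omega\ge\pi/K$ and $L=h$. Each replacement therefore has error at most $\eta=2^{-(n+K)^2}$.

*Choice of the run.* Start with the $b$ from the hypothesis. With $\rho$ and $g$ as in Lemma 3, proceed as follows:

- if $\rho^2>1/h$, stop;
- otherwise, if $g\le\rho/h$, perform one doubling;
- otherwise, perform *Step 3*.

If $2b>K$, then $g=0$. So there are at most $r$ averaging steps, including *Step 1*.

*Effect of the steps.* By Lemma 3, a doubling multiplies $\rho$ by at least $2(1-2/h)$.

Consider an averaging step with Hamiltonian $G$ and new modulus $b$. Put $x=a$ in *Step 1* and $x=\rho$ in *Step 3*. Then $\|\Pi_b^+Gs\|\ge x/h$ and $\|Gs\|\le hx$; in *Step 3* the latter follows from $\|Gs\|\le\sqrt K\rho$. Also $\|G\|\le K$, $\|G_ks\|=\|Gs\|$ and $\Pi_b^+G_ks=\Pi_b^+Gs$. Lemma 2(b) with $\tau=h^{-3}$ shows that the new value of $\rho$ is at least
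$$h^{-4}x-\tfrac12h^{-6}Khx-\eta\ \ge\ h^{-5}x.$$
The term $\eta$ is absorbed because, inductively, $x\ge ah^{-5r}=2^{-O(n+\log^2h)}$.

*Length.* Since $\rho\le\sqrt K$, the total number $J$ of doublings satisfies
$$2^J(1-2/h)^Jah^{-5r}\le\sqrt K.$$
Thus the run stops, with $J=O(n+\log^2h)\le h/4$. It follows that $(1-2/h)^J\ge1/2$ and $2^J\le2\sqrt K\,h^{5r}/a$. Each averaging step contributes a factor of at most $5h^2$ to the length, so
$$|V|\le2^J(5h^2)^r\le h^{8r}/a\le T.$$
The random choices reproduce this run with probability at least $1/(Krh^r)\ge h^{-3r}$.

*Removing the idealization.* If a unitary is within distance $e$ of a unitary of $\mathcal H_b$ on that subspace, then so are their inverses. Such errors add under products. By induction, the actual word differs from the ideal one on the final $\mathcal H_b$ by at most $r|V|\eta$. The stopping rule and (1) then give
$$1-|\langle s|V|s\rangle|\ge\frac1{2hK}-r|V|\eta\ge h^{-2}.$$

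*Stopping.* Let $\psi_j$ be the state just before the $j$-th $P$-factor when $V$ is applied to $s$. That factor changes the overlap with $s$ by at most $2a\|P\psi_j\|$. The $B$-factors do not change this overlap. Hence the mean of $\|P\psi_j\|$ over $j$ is at least
$$\frac{h^{-2}}{2a|V|}\ge2h^{-11r}.$$
As $\|P\psi_j\|\le1$, at least a fraction $h^{-11r}$ of the indices satisfy $\|P\psi_j\|\ge h^{-11r}$. ∎

*Step 5* turns this overlap into a success probability close to one. It needs no assumption on spectral gaps along the sweep.

**Lemma 5.** Given a word $W$ and $q,\varepsilon\in(0,1)$, one can construct a word $W'$ of length $(|W|+1)\operatorname{poly}(K,1/q,1/\varepsilon)$ such that $\|PWs\|\ge q$ implies $\|PW's\|^2\ge1-\varepsilon$. The additional parameters depend only on $K$, $q$ and $\varepsilon$.

The proof is in Appendix A.

## 6 Analysis results

### 6.1 Effect on the success probability

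#### 6.1.1 Arbitrary formulas

**Theorem 1.** There are an absolute constant $c$ and a randomized classical procedure that generates parameters from $n$, $m$, $\lambda$ and $\varepsilon\in(0,1)$ alone, such that the following holds for every satisfiable formula with these values of $n,m,\lambda$. Put
$$\Gamma=(2n)^{c\log_2(2n/\lambda)}\ \text{ for Variants 1 and 2},\qquad\Gamma=(n+m)^c\ \text{ for Variant 4}.$$

(a) For *Variants 1* and *4*, the depth is at most $\Gamma\varepsilon^{-c}/\sqrt\mu$. With probability at least $1/\Gamma$, the generated circuit has success probability at least $1-\varepsilon$.

(b) For *Variant 2*, the depth is at most $\Gamma/\sqrt\mu$. With probability at least $1/\Gamma$, the generated circuit has success probability at least $1/\Gamma$.

For *Variants 1* and *2*, $\Gamma$ is polynomial if $\mu\le2^{-\Omega(n)}$ and is always $n^{O(\log n)}$.

*Proof.* We use the budget $T=h^{8r}2^{(\lambda+1)/2}$, which lies between $h^{8r}/a$ and $2h^{8r}/a$.

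*System T.* If $\lambda<8\log_2(4n)$, then $a\ge(4n)^{-4}/2$. The empty word proves (b), and Lemma 5 proves (a). We may therefore assume $\mu\le2^{-\lambda}\le(4n)^{-8}$.

The eigenspaces of $B$ with eigenvalue at most $d$ span the multilinear polynomials of degree at most $d$. Bonami's inequality [15, Ch. 9] states that $\|f\|_4\le3^{d/2}\|f\|_2$ for real such $f$ under the uniform measure. By the Cauchy–Schwarz inequality,
$$\|Pf\|_2\le\mu^{1/4}\|f\|_4\le\mu^{1/4}3^{d/2}\|f\|_2.$$
Take $d=\lfloor\lambda/8\rfloor$. Since the projectors are real and $Pw=w$,
$$\|\Pi_{\le d}w\|\le\|P\Pi_{\le d}\|\le\mu^{1/8}\le\frac1{4n}.$$

Choose $G_0=(1-2P)B(1-2P)$. Then $G_0s=-2a(1-2P)Bw$. Hence $\|G_0s\|\le2an$ and
$$\langle w|G_0|s\rangle=2a\langle w|B|w\rangle\ge2a(1-\mu).$$
It follows that
$$\|\Pi_{>d}G_0s\|\ge2a(1-\mu)-\frac{2an}{4n}\ge a.$$
So some $b>\lambda/8$ has $\|\Pi_bG_0s\|\ge a/\sqrt n$.

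Lemma 4 now applies with $r=\lceil\log_2(8n/\lambda)\rceil$. Every $P$-factor of $W$ equals $1-2P$, so $W$ is a *Variant 2* circuit. This proves (b). Lemma 5 with $q=h^{-11r}$ proves (a).

*System G.* Choose $G_0=P$, so that $G_0s=a|+\rangle$. Since $\bar C\ge m/8$ and $C\le m$, at least $1/16$ of all assignments have $C\ge m/16$. Thus some $b\ge m/16$ has $\|\Pi_bG_0s\|\ge a/(4\sqrt m)$. Apply Lemma 4 with $r=5$, and then Lemma 5. ∎

The classical optimizer can therefore be replaced by trying $O(\Gamma)$ random candidates. The value $\lambda$ need not be known, since it has only $n$ possibilities. The argument for System T does not use the clauses, so it holds for every nonempty set of marked strings.

#### 6.1.2 Formulas without dominant variables

**Theorem 2.** Let $\varepsilon>0$ be smaller than a suitable absolute constant. Let $\phi$ be a satisfiable formula in which each variable occurs in at most
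$$\frac{\varepsilon^2m}{400\ln(m/\varepsilon)}$$
clauses. The echo schedule has period $\ell=\operatorname{poly}(n,m,1/\varepsilon)$. It can be computed in time $\operatorname{poly}(n,m,1/\varepsilon)$ with failure probability at most $2^{-n}$. If $\sqrt\mu\le\varepsilon/\ell$, then at every depth $p\le1/\sqrt\mu$ divisible by $\ell$, its success probability is
$$\sin^2(2p\sqrt\mu)+O(\varepsilon).$$

*Proof.* We work in the space of System G and write $D=e^{-i\gamma C}$. The parameters satisfy
$$a\le\delta,\qquad\delta\ell_F\le\varepsilon^2,\qquad\ell_F\ge L^2\ge1/\omega.$$

*The cost phases.* We have $\gamma\bar C=\pi+O(\varepsilon)$ and $0<\gamma<2\pi$. As $\nu$ is a prime larger than $m$, each $\gamma k$ with $1\le k\le m$ has distance at least $\omega$ from $2\pi\mathbb Z$. In particular $|\cot(\gamma k/2)|\le\nu$. By Hoeffding's inequality, $O(n\nu^2/\delta^2)$ samples suffice to compute $\beta$.

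Let $d_i$ be the number of clauses containing variable $i$, so that $\sum_id_i^2\le3m\max_id_i$. The bounded differences inequality [16] gives
$$\Pr\big[|C-\bar C|\ge\varepsilon\bar C\big]\le2\exp\Big(-\frac{2\varepsilon^2\bar C^2}{\sum_id_i^2}\Big)\le2(\varepsilon/m)^4.$$
Outside this event, $\cot(\gamma C/2)=O(\varepsilon)$. Therefore
$$\langle\cot^2(\gamma C/2)\rangle=O(\varepsilon^2),\qquad\beta_*=\pi+O(\varepsilon).\tag{2}$$

*An isolated two-dimensional subspace.* Let $u$ be the normalized uniform superposition of non-models, and put $U_*=De^{i\beta_*|u\rangle\langle u|}$. Clearly $U_*w=w$. In $w^\perp$, define
$$\chi=-2(D^{-1}-1)^{-1}u=\big(1+i\cot(\gamma C/2)\big)u.$$
By the definition of $\beta_*$, we have $(e^{i\beta_*}-1)\langle u|\chi\rangle=-2$. Hence $U_*\chi=D(\chi-2u)=\chi$. By (2), $\chi=|+\rangle+O(\varepsilon)$.

No eigenvector $\chi_1$ of $U_*$ orthogonal to $w$ and $\chi$ has its phase in $(-\omega,\omega)$. Otherwise the span of $\chi$ and $\chi_1$ would contain a unit vector $x\perp u$. Then $U_*x=Dx$, although
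$$\operatorname{Re}\langle x|U_*|x\rangle>\cos\omega\ge\operatorname{Re}\langle x|D|x\rangle.$$

Now $U=U_*+O(\delta)$ and $\delta\le\varepsilon^2\omega$. So $U$ has exactly two eigenphases of size $O(\delta)$. All others have distance at least $\omega/2$ from these and from zero. Let $E$ project onto the two eigenvectors. For every vector $x$,
$$\|(1-E)x\|=O\big(\|(U-1)x\|/\omega\big).$$
Applying this to $\chi$, and to $w$ with $\|(U-1)w\|\le2a$, gives
$$(1-E)|+\rangle=O(\varepsilon),\qquad(1-E)w=O(a/\omega).\tag{3}$$

*The block $F$.* Let $\tilde V$ be the unitary that Lemma 2(a) assigns to $A(U,|+\rangle\langle+|,\tau,L)$, where $\tau=\pi/k_0$. By the choice of $L$, its error is at most $\varepsilon^22^{-n}$. Thus $\tilde F=\tilde V^{k_0}$ satisfies
$$(F-\tilde F)E=O(\varepsilon2^{-n}).\tag{4}$$

Let $v$ be the normalization of $E|+\rangle$. For $|k|\le L^2$ we have $U^kE=E+O(\varepsilon^2)$. Lemma 2(b) and (3) give $\tilde V=e^{-i\tau|v\rangle\langle v|}+O(\tau\varepsilon)$ on the range of $E$. Hence
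$$\tilde F=E-2|v\rangle\langle v|+O(\varepsilon).$$
So $\tilde F$ has orthonormal eigenvectors $f_0$ and $f_1=|+\rangle+O(\varepsilon)$, with eigenvalues $1+O(\varepsilon)$ and $-1+O(\varepsilon)$.

We need a much sharper estimate for $f_0$. Each mixer moves $w$ by at most $2a$, and $D$ fixes $w$. Thus $\|(F-1)w\|\le2a\ell_F$. With (3) and (4), this gives $(\tilde F-1)Ew=O(a\ell_F)$, and therefore $\langle f_1|w\rangle=O(a\ell_F)$. For a suitable phase of $f_0$,
$$f_0=w+O(a\ell_F).\tag{5}$$

*The coupling.* We have $\langle w|(U-1)=a(e^{i\beta}-1)\langle+|$ and $(U-1)f_1=O(\delta)$. By (5),
$$\langle f_0|U|f_1\rangle=\langle f_0|(U-1)|f_1\rangle=a(e^{i\beta}-1)\langle+|f_1\rangle+O(a\ell_F\delta).$$
This number has modulus $2a(1+O(\varepsilon))$.

On the range of $E$, write $U=e^{-iH}$ with $H=O(\delta)$. For $2\times2$ matrices of this size, the off-diagonal entries of $H$ and $e^{-iH}$ agree in modulus up to a factor $1+O(\delta)$. It follows that
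$$\Delta=H-H',\qquad H'=\tilde FH\tilde F^{-1},$$
has off-diagonal entries of modulus $4a(1+O(\varepsilon))$ in the basis $f_0,f_1$. Its diagonal is exactly zero, so the unknown detuning has cancelled.

*The echo.* The idealized period is
$$\tilde Y=e^{itH'}e^{-itH}=1-i\int_0^te^{ixH'}\Delta e^{-ixH}\,dx.$$
Since $ta\le t\delta=\varepsilon$, we obtain $\tilde Y=e^{-it\Delta}+O(\varepsilon ta)$. For $p=j\ell\le1/a$, this gives $\tilde Y^j=e^{-ijt\Delta}+O(\varepsilon)$. By (4), the same holds for $Y^j$ on the range of $E$. Finally, $p=2jt(1+O(\varepsilon))$, so
$$|\langle w|Y^j|+\rangle|=|\langle f_0|e^{-ijt\Delta}|f_1\rangle|+O(\varepsilon)=|\sin(2ap)|+O(\varepsilon).\qquad∎$$

**Corollary 3.** Fix $\alpha>0$, and draw $\lfloor\alpha n\rfloor$ clauses of three independent uniform literals, as in [3]. With probability $1-o(1)$, the formula is either unsatisfiable, or the echo schedule reaches success probability $1-O(n^{-1/3})$ at depth
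$$\Big(\frac\pi4+O(n^{-1/3})\Big)\frac1{\sqrt\mu}.$$

*Proof.* With probability $1-o(1)$, there are $O(\log n)$ tautologies, and each variable occurs $O(\log n)$ times. The expectation of $\mu$ is $(7/8)^{\lfloor\alpha n\rfloor}$, so by Markov's inequality $\mu$ is exponentially small with probability $1-o(1)$. Apply Theorem 2 with $\varepsilon=n^{-1/3}$, at the multiple of $\ell$ nearest to $\pi/(4\sqrt\mu)$. ∎

The period does not depend on $\mu$. As in amplitude amplification, only the stopping time does.

### 6.2 Effect on ansatz complexity

The direct oracle construction described in [3] uses one ancilla qubit per clause. It evaluates and uncomputes each clause and applies a gate with $m$ controls. The phase-separation operator of *Variant 4* needs one diagonal gate on at most three qubits per clause, and no ancilla qubits. The mixers of *Variants 3* and *4* are identical.

By Theorem 2 and Proposition 1, the two variants have the same optimal success probability up to $O(\varepsilon)$ at the depths covered by the theorem. For these formulas, the oracle can thus be removed without additional layers to leading order.

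In *Variants 1* and *2*, the mixer contains no entangling gates. However, our overhead $\Gamma$ exceeds the gate cost of a Grover mixer. For these variants, Theorem 1 determines the exponential growth of the required depth, but gives no saving in total gate count.

## 7 Related Work

Jiang, Rieffel and Wang [5] obtained a quadratic speedup with the transverse field for one marked string. Marsh and Wang [17] and Wang et al. [6] treat one marked vertex on graphs with integer spectra. Splitting the spectrum by divisibility, as our recursive schedule does, appears in their work. Their analysis uses two-dimensional invariant subspaces of a rank-one oracle, and [6] lists multiple marked vertices as future work. Li et al. [18] allow arbitrary marked sets, but use controlled walks and an ancilla register, which lie outside the QAOA ansatz. Theorem 1 covers arbitrary marked sets within it.

*Variant 4* was studied numerically for SAT by Golden et al. [9] and Zhang et al. [7]. The latter observed a quadratic speedup for up to 26 variables with optimized angles. Tsvelikhovskiy et al. [19] showed that the optimum is reachable at sufficiently large depth. Lower bounds on the depth are given in [11, 12], and Corollary 3 matches the bound of Bakalov and Grantcharov [12] including its leading constant. Koch et al. [8] derive parameters for linear cost functions from a symmetry that general 3SAT formulas lack.

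The resonance condition defining $\beta_*$ and the eigenvector $\chi$ follow Tulsi's framework [13]. Tulsi relaxed this condition using phase estimation [20], and used commutators to cancel mismatched selective phases [21]. Braida et al. [14] prove an adiabatic speedup given an exponentially precise value of the crossing position. The echo schedule needs neither phase estimation nor such a value.

Several of our tools adapt established ideas. The averaging block combines dynamical decoupling [22] with complex-time estimates from adiabatic theory [23]. The doubling recursion is related to recursive amplitude amplification [24]. The sweep is motivated by the multilevel crossing model of Demkov and Osherov [25].

## 8 Discussion

The results answer RQ1 affirmatively. In the experiments of [3], the Grover mixer produced the largest gain. Theorem 1 and Proposition 1 show that, with suitable parameters, it saves at most a polynomial factor in depth over *Variant 1* when models are exponentially rare. For RQ2, Theorem 2 shows that on random formulas the oracle can be omitted at no asymptotic cost.

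There are limitations. The polynomial factors are large and were not optimized, so the theorems make no prediction for $n=10$. The circuits are exponentially deep, and both schedules assume noiseless gates with accurate inverses. For *Variant 2*, we guarantee only success probability $1/\Gamma$ per measurement.

Optimality also refers only to *Variants 1–4*. Amplitude amplification of structured classical solvers has a smaller worst-case exponent for 3SAT [26], and we do not improve on it. Nor does Proposition 1 apply to the baseline ansatz, which can exploit the clause structure [9].

## 9 Summary and future work

We showed that QAOA needs only one component of amplitude amplification to obtain the quadratic speedup on every satisfiable 3SAT formula, up to the overhead in Theorem 1. On random formulas, the MAX-3SAT cost function with the Grover mixer attains the optimal success probability asymptotically, with a periodic schedule that is computable in polynomial time.

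It remains open whether the overhead for the transverse-field mixer is polynomial for all $\mu$. It is also open whether the baseline ansatz, which has neither component, admits a similar guarantee on every formula.

## Appendix A. Proof of Lemma 5

Put $\psi=Ws$, $G=WBW^\dagger$ and $Q=1-P$. Since $G\ge1-|\psi\rangle\langle\psi|$ and $\|P\psi\|\ge q$, we have $QGQ\ge q^2Q$. Set
$$\Lambda=\frac{4K}\varepsilon,\qquad\eta=\frac{\varepsilon q^2}{16},\qquad v=\frac{\varepsilon\eta^3}{32\Lambda}.$$
Evolve $\psi$ under $H(t)=G-vtP$ for $0\le t\le\Lambda/v$. In this appendix, $\langle\cdot\rangle$ is the expectation in the evolving state, and $\operatorname{Re}S=(S+S^\dagger)/2$.

*The energy stays low.* Define
$$X=H-\frac{q^2}2,\qquad R_y=(y+iX)^{-1},\qquad\Phi=\frac12+\frac1\pi\arctan\frac X\eta.$$
From $\arctan(X/\eta)=\operatorname{Re}\int_\eta^\infty iR_y\,dy$ and $\dot R_y=ivR_yPR_y$, we obtain
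$$\pi\dot\Phi=-v\operatorname{Re}\int_\eta^\infty R_yPR_y\,dy.$$
We use the resolvent identities
$$R_yPR_y=PR_y^2-i[X,R_yPR_y^2],\qquad\int_\eta^\infty R_y^2\,dy=R_\eta,$$
$$\operatorname{Re}(PR_\eta)=\eta R_\eta^\dagger PR_\eta-\tfrac i2[X,R_\eta^\dagger PR_\eta].$$
They give
$$\pi\dot\Phi=-v\eta R_\eta^\dagger PR_\eta+v\,i[H,S],\qquad S=\tfrac12R_\eta^\dagger PR_\eta+\operatorname{Re}\int_\eta^\infty R_yPR_y^2\,dy.$$
The first term is negative semidefinite. From $\|R_y\|\le1/y$ we get $\|S\|\le\eta^{-2}$ and $\|\dot S\|\le2v\eta^{-3}$.

The Schrödinger equation gives $\frac d{dt}\langle\Phi\rangle=\langle\dot\Phi\rangle$ and $\langle i[H,S]\rangle=\frac d{dt}\langle S\rangle-\langle\dot S\rangle$. Hence $\langle\Phi\rangle$ increases during the sweep by at most
$$\frac v\pi\big(2\eta^{-2}+2\Lambda\eta^{-3}\big)\le\frac\varepsilon{8\pi}.$$
Initially $X\psi=-(q^2/2)\psi$, so $\langle\Phi\rangle\le2\eta/(\pi q^2)=\varepsilon/(8\pi)$. We have $\Phi\ge0$, and $\Phi\ge1/2$ where $X\ge0$. The final state therefore has weight at most $\varepsilon/4$ on the subspace $X\ge0$.

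*Low energy implies success.* At the final time, the quadratic form of $H$ is at least $q^2$ on the range of $Q$, and at most $K-\Lambda$ on the range of $P$. By the min–max principle, every eigenvalue below $q^2/2$ is at most $K-\Lambda$. A unit vector $x$ in the subspace $X<0$ thus satisfies
$$-\Lambda\|Px\|^2\le\langle x|H|x\rangle\le K-\Lambda.$$
So $\|Qx\|^2\le K/\Lambda=\varepsilon/4$. By the triangle inequality, the $Q$-component of the final state has norm at most $\sqrt\varepsilon$.

*Discretization.* The duration of the sweep and the norms of $H$ and $\dot H$ are polynomial in $K$, $1/q$ and $1/\varepsilon$. The first-order product formula therefore reaches error $\varepsilon/4$ with polynomially many steps. Each step $We^{ixB}W^\dagger e^{iyP}$ is a word of length $2|W|+1$. Running the sweep with $\varepsilon/2$ in place of $\varepsilon$ absorbs this error. ∎
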